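# Coulomb gauge integrals: polylogarithms at all loops and an elliptic two-loop kite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulomb gauge propagator integrals depend on the ratio of energy to three-momentum. In split dimensional regularization, complete results for them have been limited to one loop and to simple two-loop graphs. We treat every series-parallel graph, with any number of loops and arbitrary exponents and dimensions. We write its integral as a hypergeometric integral of a hyperplane arrangement and prove that its expansion about the physical point is polylogarithmic to all orders. We then evaluate a four-dimensional integral of the smallest remaining graph, the kite with two crossed instantaneous lines. The result is a single integral over products of complete elliptic integrals, and we prove that it cannot be expressed by polylogarithms.

## I. Introduction

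Multiloop calculations become much easier when one knows which functions the integrals can produce. For massless propagators in covariant gauges the answer is simple. In dimensional regularization the two-loop kite gives only multiple zeta values [1], and alternating sums suffice through four loops [2].

Much less is known in the Coulomb gauge. Its Euclidean gluon propagator,

$$
G_{44}(q)=\frac1{\mathbf q^2},\qquad G_{ij}(q)=\frac1{q^2}\Big(\delta_{ij}-\frac{q_iq_j}{\mathbf q^2}\Big),\qquad q^2=q_4^2+\mathbf q^2, \tag{1}
$$

has a denominator that does not damp the energy integration. Doust and Taylor [3] treated the resulting ambiguities with an interpolating gauge. Leibbrandt and Williams [4] instead continued the two sectors separately, with $d^Dq=d^\rho q_4\,d^\omega\mathbf q$ and $D=\rho+\omega$. A graph $G$ with $L$ loops and external momentum $p$ then defines the family

$$
I_G(\xi)=\int\prod_{k=1}^L d^Dk_k\prod_{\text{lines }j}\frac1{(q_j^2)^{a_j}(\mathbf q_j^2)^{b_j}},\qquad \xi=(\rho,\omega,a_j,b_j). \tag{2}
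$$

Heinrich and Leibbrandt [5] obtained the leading poles of the two-loop quark self-energy. Suzuki and Schmidt [6] used negative dimensional integration to evaluate, for arbitrary exponents, several one-loop integrals and two two-loop families with four denominators. They also treated the general one-loop bubble [7]. Watson and Reinhardt [8] expressed the one-loop two-point functions through dilogarithms, and Andraši and Taylor [9] studied the cancellation of energy divergences at higher orders. We know of no all-loop result on the functions that (2) produces, and of no complete evaluation of a kite with instantaneous lines.

We establish two results. The first concerns *series-parallel* graphs, which are built from single lines by joining two-terminal graphs in series or in parallel. They include all the graphs of [6,7]. By homogeneity we may put $|\mathbf p|=1$ and $|p_4|=z$. Hyperlogarithms are defined by

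$$
G(c_1,\dots,c_n;z)=\int_0^z\frac{dw}{w-c_1}\,G(c_2,\dots,c_n;w),\qquad G(\underbrace{0,\dots,0}_n;z)=\frac{\ln^nz}{n!}. \tag{3}
$$

**(A)** *For every series-parallel graph, $I_G$ is given by (9) below and is meromorphic in $\xi$. Let $\xi_0$ have odd integers $\rho,\omega$ and integers $a_j,b_j$. There is a product $P(\xi)$ of affine forms, independent of $z$, such that $PI_G$ is holomorphic near $\xi_0$. Each of its Taylor coefficients is a finite sum of hyperlogarithms (3) with letters in $i\mathbb Q$, multiplied by rational functions of $z$ with complex coefficients.*

The second result concerns the four-dimensional integral

$$
J=\int\frac{d^4q_1\,d^4q_3}{\pi^4}\,\frac1{q_1^2\,q_2^2\,q_3^2\,(\mathbf p-\mathbf q_1)^2(\mathbf p-\mathbf q_3)^2},\qquad q_2=p-q_1-q_3 . \tag{4}
$$

Its denominators are those of the crossed two-loop quark self-energy of [5] when both gluons are temporal. Put $x=\mathbf p^2/p^2=\sin^2\vartheta$, $\delta=x\,d/dx$, $\mathcal J(x)=p^2J$, and

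$$
W=\frac{3\tan\vartheta\,\mathrm{Cl}_2(2\vartheta)+\ln^2(2\sin\vartheta)-\pi^2/6}{1+8\sin^2\vartheta},\qquad \mathrm{Cl}_2(2\vartheta)=-2\int_0^\vartheta\ln(2\sin\chi)\,d\chi . \tag{5}
$$

Let $K(m)=\frac\pi2\,{}_2F_1(\frac12,\frac12;1;m)$, $\psi_1(\vartheta)=K(\sin^2\frac\vartheta2)$ and $\psi_2(\vartheta)=K(\cos^2\frac\vartheta2)$.

**(B)** *The integral $J$ is finite and satisfies*

$$
\big[(\delta+\tfrac12)^3-x(\delta+1)^3\big]\mathcal J=4(3\delta+1)W. \tag{6}
$$

*For $0<\vartheta\le\pi/2$,*

$$
J=\frac{32}{\pi^2p^2\sin\vartheta}\int_0^\vartheta d\varphi\,\big[\psi_1(\vartheta)\psi_2(\varphi)-\psi_2(\vartheta)\psi_1(\varphi)\big]^2\Big(3\sin\varphi\,\frac{d}{d\varphi}+2\cos\varphi\Big)W(\varphi). \tag{7}
$$

*The function $\mathcal J$ is not Liouvillian. In particular, it is not a finite algebraic expression in multiple polylogarithms of algebraic functions of $x$.*

Section II proves (A), section III proves (B), and section IV contains the conclusions. The source term $W$ is computed in the appendix.

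## II. Series-parallel Coulomb gauge integrals

A two-terminal subgraph carrying momentum $q$ is a function of the two lengths $|q_4|$ and $|\mathbf q|$. Joining subgraphs in series multiplies these functions, and joining them in parallel convolves them. We use the lengths themselves as integration variables. These are the classical bipolar coordinates, which have also been applied to one-loop cosmological integrals [10].

Let $l_0=|q|$, $l_1=|k|$ and $l_2=|q-k|$ in $d$ dimensions. The component of $k$ transverse to $q$ has length $\sqrt\Lambda/2l_0$, where

$$
\Lambda(l_0,l_1,l_2)=(l_0+l_1+l_2)(l_0+l_1-l_2)(l_0-l_1+l_2)(-l_0+l_1+l_2).
$$

For $\operatorname{Re}d>1$ it follows that

$$
\int d^dk\,F(l_1,l_2)=c_d\,l_0^{2-d}\int dl_1\,dl_2\,l_1l_2\,\Lambda^{(d-3)/2}F(l_1,l_2),\qquad c_d=\frac{2^{4-d}\pi^{(d-1)/2}}{\Gamma(\frac{d-1}2)}. \tag{8}
$$

The domain is given by the triangle inequalities. This measure reproduces the usual Gaussian integrals for non-integer $d$, so it agrees with the definition by Schwinger parameters.

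We apply (8) to both sectors at each of the $L$ parallel junctions. The $k$th junction splits an earlier length $l_{n(k)}$ into $l_{2k-1}$ and $l_{2k}$. The triangle inequalities define a rational polyhedral cone $C$ in the variables $(l_0,\dots,l_{2L})$, and we write $C_w$ for its section $l_0=w$. Denoting energy lengths by $e$ and spatial lengths by $r$, we obtain

$$
I_G=(c_\rho c_\omega)^L\int_{C_z}d^{2L}e\int_{C_1}d^{2L}r\;\Phi_\rho(e)\,\Phi_\omega(r)\prod_j\big(e_{(j)}^2+r_{(j)}^2\big)^{-a_j}r_{(j)}^{-2b_j}, \tag{9}
$$

$$
\Phi_d(l)=\prod_{k=1}^L l_{n(k)}^{\,2-d}\,l_{2k-1}\,l_{2k}\,\Lambda(l_{n(k)},l_{2k-1},l_{2k})^{(d-3)/2}. \tag{10}
$$

Here $e_{(j)}$ and $r_{(j)}$ are the lengths carried by line $j$. Since $e^2+r^2=(e+ir)(e-ir)$, the whole integrand is a product of powers of *linear* forms. Thus (9) is a hypergeometric integral of Aomoto–Gelfand type [11], for arbitrary exponents and dimensions.

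We first check that (9) converges somewhere. For $F=l_1^{-2\lambda_1}l_2^{-2\lambda_2}$, the integral (8) converges if $\lambda_1,\lambda_2<d/2<\lambda_1+\lambda_2$. It is then proportional to $l_0^{-2\lambda}$, with $\lambda=\lambda_1+\lambda_2-d/2$.

Give the whole graph an index $\lambda\in(0,d/2)$ and descend through its construction. At a series junction choose positive $\lambda_1,\lambda_2$ with sum $\lambda$. At a parallel junction choose $\lambda_1,\lambda_2<d/2$ with sum $\lambda+d/2$. All indices stay in $(0,d/2)$.

Doing this for $d=\rho>1$ and for $d=\omega>1$ gives line indices $\lambda_j$ and $\lambda_j'$. If $a_j>\lambda_j$ and $a_j+b_j=\lambda_j+\lambda'_j$, then

$$
(e^2+r^2)^{-a_j}r^{-2b_j}\le e^{-2\lambda_j}r^{-2\lambda_j'} .
$$

So (9) is bounded by a product of two convergent integrals, and it converges absolutely on a nonempty open set of $\xi$.

To continue it in $\xi$, triangulate $C$ into rational simplicial cones. On each cone, every length and every factor of $\Lambda$ is a linear form with nonnegative coefficients in the simplicial coordinates $t_0,\dots,t_{2L}$. Parametrize the section by $e=z\,l(t)/l_0(t)$ with $t_0=1$. The Jacobian is a constant times $z^{2L}l_0(t)^{-2L-1}$. Treat $r$ in the same way. Each piece of (9) becomes $z^{L\rho}$ times an integral

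$$
\int_{\mathbb R_+^{4L}}\mathcal F\,\prod_k\frac{dt_k}{t_k},\qquad \mathcal F=\prod_kt_k^{s_k}\prod_mU_m(t)^{-\tau_m}. \tag{11}
$$

The polynomials $U_m$ have positive coefficients for $z>0$, and the exponents are affine in $\xi$.

A polynomial with positive coefficients is comparable to its largest monomial. Convergence of (11) therefore forces the Newton polytope of $\prod U_m$ to have full dimension. It is equivalent to $\operatorname{Re}d_\nu>0$ for the integer inner normals $\nu$ of the facets, where $\mathcal F\sim\zeta^{d_\nu}$ under $t_k\to\zeta^{\nu_k}t_k$ as $\zeta\to0$. Each $d_\nu$ is affine in $\xi$, independent of $z$, and not identically zero.

We now use the continuation of Berkesch, Forsgård and Passare [12], also given by Panzer [13]. Integration by parts allows the replacement

$$
\mathcal F\;\to\;\frac1{d_\nu}\Big(d_\nu-\sum_k\nu_kt_k\frac{\partial}{\partial t_k}\Big)\mathcal F. \tag{12}
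$$

The right side is a finite sum of terms of the same type, with exponents shifted by integers. In each term $d_\nu$ has increased by at least one, and no other $d_{\nu'}$ has decreased.

After finitely many steps, all the integrals converge on a convex region containing both the original domain and any given point $\xi_0$. This proves meromorphy. We take for $P$ a common denominator of the factors $1/d_\nu$ produced on the way.

Now let $\xi_0$ be as in (A), so that all exponents are integers at $\xi_0$. Expand under the integral sign and return to the variables $e,r$. Call $u+iv$ an *admissible form* if $u$ is a rational linear combination of $e_0=z,e_1,\dots,e_{2L}$ and $v$ is one of $r_0=1,r_1,\dots,r_{2L}$. Up to constants, the $t_k$ and $U_m$ are products of integer powers of admissible forms. Each Taylor coefficient of $PI_G$ is therefore a finite sum of convergent integrals, over polyhedra, of products of integer powers and logarithms of admissible forms.

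These integrals can be done by Brown's algorithm [14]. Give constants weight zero. Say that a function has weight at most $n$ if its differential is a finite sum $\sum h_k\,d\ln\ell_k$, with $\ell_k$ admissible and $h_k$ of weight at most $n-1$. Let $\mathcal A$ consist of finite sums of such functions, multiplied by rational functions whose denominators are products of admissible forms. Our integrands lie in $\mathcal A$, and we show that one integration preserves this class.

Let $w$ be the next variable, either $e_k$ or $ir_k$. An admissible form containing $w$ is a rational multiple of $w-c$, where $c$ is admissible in the remaining variables. Differences of such roots are again admissible. This is the linear reducibility required by the algorithm, and it holds at every stage.

Cut the domain along hyperplanes $u=0$ and $v=0$ into cells. We choose them so that the limits of $w$ are admissible forms or infinity, and so that no form that occurs vanishes inside a cell. On each cell there are three steps.

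1. By induction on the weight, write the integrand as a sum of hyperlogarithms $G(c_1,\dots,c_n;w)$ with admissible letters. Their coefficients are rational functions of $w$ times elements of $\mathcal A$ independent of $w$.
2. Find a primitive of the same form by partial fractions and integration by parts. The only new denominators are differences of roots.
3. Evaluate the primitive at the limits.

The values obtained in the last step lie in $\mathcal A$, because

$$
dG(c_1,\dots,c_n;c_0)=\sum_{k=1}^nG(c_1,\dots,\widehat{c_k},\dots,c_n;c_0)\;d\ln\frac{c_{k-1}-c_k}{c_{k+1}-c_k},\qquad c_{n+1}=0, \tag{13}
$$

involves only differences of admissible forms. At a singular limit one takes the finite part and omits the logarithms of vanishing differences. The divergent terms cancel because the integral converges.

After all $4L$ integrations, the only admissible forms left are $uz+iv$ with $u,v\in\mathbb Q$. Their roots lie in $i\mathbb Q$, and step 1 applied to $z$ completes the proof of (A).

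Factors of $P$ that are not poles of $I_G$ can be cancelled without changing the conclusion. Hence (A) gives the $\epsilon$-expansion along every line through $\xi_0$ that is not contained in a polar hyperplane. At $\rho=1$, $\omega=3$ this covers the integrals $g_1$, $g_2$, $I_1$ and $I_2$ of [6], as well as all $L$-loop sunrise integrals. It also covers the tensorial integrals $g_3$ and $g_4$ of [6], since $2\mathbf q\cdot\mathbf p=(\mathbf q+\mathbf p)^2-\mathbf q^2-\mathbf p^2$.

## III. The two-loop Coulomb gauge kite

The kite is not series-parallel, and we need different variables for it. We shall reduce $J$ to a triple integral and derive a recurrence for its Mellin transform.

Exponentiate the three covariant denominators of (4) with parameters $\alpha_i=1/h_i$, and put $h=h_1+h_2+h_3$ and $u_i=h_i/h$. The resulting Gaussian has total weight $(h_1h_2h_3/h)^2e^{-p^2/h}$. Together with $d\alpha_1d\alpha_2d\alpha_3$, this gives the measure $e^{-p^2/h}\,dh\,du_1\,du_3$. Under the normalized Gaussian, the $q_i$ have means $u_ip$ and componentwise covariance $\frac h2(u_i\delta_{ij}-u_iu_j)$.

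For $i=1,3$ define

$$
v_i=\frac{u_i}{1-u_i},\qquad \mathbf k_i=\frac{\mathbf p-\mathbf q_i}{1-u_i},\qquad\gamma=v_1v_3 .
$$

Both $\mathbf k_i$ have mean $\mathbf p$. Their variances are $hv_i/2$ and their covariance is $-h\gamma/2$. Moreover $du_i/(1-u_i)^2=dv_i$, and the condition $u_1+u_3<1$ becomes $\gamma<1$.

Exponentiate $1/\mathbf k_1^2$ and $1/\mathbf k_3^2$ with parameters $1/[h(A-v_1)]$ and $1/[h(B-v_3)]$. The Gaussian average and the $h$ integration give

$$
\mathcal J=\int_{\gamma<1}dv_1\,dv_3\int_{A>v_1,\,B>v_3}\frac{dA\,dB\;(AB-\gamma^2)^{-3/2}}{\sqrt{(A-v_1)(B-v_3)}\;(1+xQ)},\qquad Q=\frac{A+B+2\gamma}{AB-\gamma^2}. \tag{14}
$$

At fixed $\gamma$, the variable $v_1$ occurs only under the square root, and

$$
\int_{\gamma/B}^A\frac{dv_1}{\sqrt{v_1(A-v_1)(Bv_1-\gamma)}}=\frac2{\sqrt{AB}}\,K\Big(1-\frac\gamma{AB}\Big). \tag{15}
$$

Now substitute $A=\mu e^\eta/\kappa$, $B=\mu e^{-\eta}/\kappa$ and $\gamma=\mu^2/\kappa$, with Jacobian $2\mu^3/\kappa^4$. We get

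$$
\mathcal J=8\int_0^1\frac{d\mu}{\mu(1-\mu^2)^{3/2}}\int_{\mu^2}^1d\kappa\,K(1-\kappa)\int_0^\infty\frac{d\eta}{1+xQ},\qquad Q=\frac{2\kappa(\cosh\eta+\mu)}{\mu(1-\mu^2)}. \tag{16}
$$

All integrands so far are positive, which justifies the changes of order.

For $0<\operatorname{Re}s<1$, the Mellin transform $\hat{\mathcal J}(s)=\int_0^\infty x^{s-1}\mathcal J\,dx$ is

$$
\hat{\mathcal J}(s)=2^{3-s}\Gamma(1-s)X_s,\qquad X_s=\int_0^1\mu^{s-1}(1-\mu^2)^{s-3/2}g_sf_s\,d\mu, \tag{17}
$$

where, with $K_0$ the modified Bessel function,

$$
f_s(\mu)=\int_{\mu^2}^1\kappa^{-s}K(1-\kappa)\,d\kappa,\qquad g_s(\mu)=\Gamma(s)\int_0^\infty\frac{d\eta}{(\cosh\eta+\mu)^s}=\int_0^\infty w^{s-1}e^{-\mu w}K_0(w)\,dw. \tag{18}
$$

The function $g_s$ is smooth on $[0,1]$. The function $f_s$ vanishes linearly at $\mu=1$, and it is $O(1+\mu^{2-2\operatorname{Re}s}\ln^2\mu)$ at $\mu=0$. Hence $X_s$ is holomorphic for $0<\operatorname{Re}s<2$, and it is $O(|\Gamma(s)|)$ on closed substrips.

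Since $1/(1+xQ)\le(xQ)^{-\sigma}$ for $0<\sigma<1$, the integral $J$ is finite and $\mathcal J=O(x^{-\sigma})$ for every such $\sigma$. By Mellin inversion, $\mathcal J$ is analytic for $|\arg x|<\pi$.

Write $y(\mu)=K(1-\mu^2)$, and let primes denote $d/d\mu$. From (18) and Bessel's equation,

$$
f_s'=-2\mu^{1-2s}y,\qquad g_s'=-g_{s+1},\qquad\big[(1-\mu^2)^{s+1/2}g_s'\big]'=s^2(1-\mu^2)^{s-1/2}g_s . \tag{19}
$$

The function $K(1-\kappa)$ obeys Legendre's equation $\partial_\kappa[\kappa(1-\kappa)\partial_\kappa K]=K/4$. Multiplying it by $\kappa^{-s}$ and integrating twice by parts gives

$$
s^2f_{s+1}=(s-\tfrac12)^2f_s+\mu^{-2s}(1-\mu^2)\big(sy+\tfrac12\mu y'\big). \tag{20}
$$

We need two auxiliary integrals,

$$
Y_s=\int_0^1\mu^{s-1}(1-\mu^2)^{s-1/2}g_sf_s\,d\mu,\qquad Z_s=\int_0^1\mu^{1-s}(1-\mu^2)^{s-1/2}g_s\,y\,d\mu . \tag{21}
$$

Insert (20) into $s^2X_{s+1}$. Each of the two resulting terms requires one integration by parts, and the boundary terms vanish for $0<\operatorname{Re}s<1$. Using (19),

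$$
-\int_0^1\mu^s(1-\mu^2)^{s-1/2}g_s'f_s\,d\mu=(3s-1)Y_s-(2s-1)X_s-2Z_s,
$$

$$
-\int_0^1\mu^{-s}(1-\mu^2)^{s+1/2}g_s'\big(sy+\tfrac12\mu y'\big)d\mu=\tfrac12(3s-1)Z_{s+1}+\tfrac12s^2Z_s .
$$

Multiply the first line by $(s-\frac12)^2$ and add the second. Since $s^2-(2s-1)^2=(3s-1)(1-s)$, the result is

$$
s^2X_{s+1}+2(s-\tfrac12)^3X_s=(3s-1)T_s, \tag{22}
$$

$$
T_s=(s-\tfrac12)^2Y_s+\tfrac12Z_{s+1}+\tfrac12(1-s)Z_s. \tag{23}
$$

The appendix shows that $\hat W(s)=2^{-s}\Gamma(1-s)T_s$ is the Mellin transform of the function (5). Therefore (22) reads

$$
-(s-\tfrac12)^3\hat{\mathcal J}(s)+s^3\hat{\mathcal J}(s+1)=4(1-3s)\hat W(s). \tag{24}
$$

Under the Mellin transform $\delta$ becomes $-s$. In the second term we may shift the inversion contour by one unit, because $(1-s)^3\hat{\mathcal J}(s)$ is holomorphic for $0<\operatorname{Re}s<2$ and decays exponentially. Inverting (24) gives (6).

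To solve (6), put $F=\mathcal J\sin\vartheta$ and $\mathcal D=\sin\vartheta\,d/d\vartheta=2\cos\vartheta\,\delta$. Then

$$
\big[\mathcal D^3-x\mathcal D-\tfrac12(\mathcal Dx)\big]F=8\cos\vartheta\,\big[\delta^3-x(\delta+\tfrac12)^3\big]F=32\sin\vartheta\cos\vartheta\,(3\delta+1)W. \tag{25}
$$

The operator on the left is the symmetric square of $\mathcal D^2-x/4$, whose solutions are $\psi_1$ and $\psi_2$. This is Clausen's identity for ${}_3F_2(\frac12,\frac12,\frac12;1,1;x)$. Symmetric squares of the same kind, associated with K3 surfaces, are known from the massive three-loop banana graph [15] and from gravitational scattering [16]. We solve (25) by variation of parameters, as in [15].

Legendre's relation gives $\psi_2\mathcal D\psi_1-\psi_1\mathcal D\psi_2=\pi/2$. Hence

$$
\Delta(\vartheta,\varphi)=\frac2\pi\big[\psi_1(\vartheta)\psi_2(\varphi)-\psi_2(\vartheta)\psi_1(\varphi)\big]
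$$

has $\Delta=0$ and $\mathcal D\Delta=1$ at $\vartheta=\varphi$. It follows that $\Delta^2/2$ is the Green function of (25) for the measure $d\varphi/\sin\varphi$.

Integrating from $\varphi=0$ gives a solution of (25) that tends to zero with $\vartheta$. So does $F$, by the bound $\mathcal J=O(x^{-\sigma})$ with $\sigma<\frac12$. The homogeneous solutions $\psi_1^2$, $\psi_1\psi_2$ and $\psi_2^2$ behave as $1$, $\ln\vartheta$ and $\ln^2\vartheta$, so no nonzero combination of them tends to zero. The two solutions therefore coincide, which proves (7).

It remains to exclude a polylogarithmic expression. A function is *Liouvillian* if it is obtained from rational functions by finitely many algebraic operations, integrations and exponentiations. This class contains all multiple polylogarithms with algebraic arguments. It is closed under linear combination and analytic continuation.

Continue $\mathcal J$ through the upper half-plane to a neighbourhood of $x_0=-1/8$, which is a regular point of the operator in (6). By the appendix, $W$ is meromorphic there and has a simple pole. The right side of (6) thus has a pole of order exactly two.

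By variation of parameters, $\mathcal J$ is locally a meromorphic function plus $\ln(x-x_0)$ times a homogeneous solution. That solution cannot be zero. Indeed, a third-order operator maps a meromorphic function, at a regular point, to one that is either regular or has a pole of order at least four. The discontinuity of $\mathcal J$ around $x_0$ is therefore

$$
x^{-1/2}\big(C_1\psi_1^2+C_2\psi_1\psi_2+C_3\psi_2^2\big),\qquad (C_1,C_2,C_3)\ne(0,0,0). \tag{26}
$$

Suppose that $\mathcal J$ were Liouvillian. Then so would be (26) and all its continuations. The monodromy group of Legendre's equation contains two non-commuting unipotent matrices, so it is Zariski dense in $SL_2(\mathbb C)$ and acts irreducibly on quadratic forms. Thus $\psi_1^2$ and $\psi_2^2$ would be Liouvillian, and with them all solutions of Legendre's equation.

By Kolchin's theorem [17], the differential Galois group of that equation would then have a solvable identity component. But the group is $SL_2(\mathbb C)$. This contradiction completes the proof of (B).

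The point $x_0$ corresponds to the Minkowski energy $p_0=3|\mathbf p|$. At this energy the three covariant lines can be on shell with momenta $\mathbf p,-\mathbf p,\mathbf p$, and both instantaneous denominators vanish.

## IV. Conclusion

Writing the loop integrations in terms of lengths extends the one- and two-loop results of [6,7] to all series-parallel graphs, with arbitrary exponents and dimensions. It also shows that the poles, the finite parts and all higher orders of these integrals are polylogarithmic.

This class of graphs is optimal in the following sense. We may assume that every line lies on a self-avoiding path between the external vertices, since otherwise the integral has a scaleless factor. By Duffin's theorem [18], such a graph is either series-parallel or reduces to the kite by deleting and contracting lines. Because of (B), the series-parallel graphs form the largest family closed under these operations for which the polylogarithmic statement (A) holds. The massless covariant kite equals $6\zeta(3)/p^2$, whereas making two opposite lines instantaneous already requires elliptic integrals.

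We have evaluated the kite only for the exponents in (4) and in four dimensions. Whether its elliptic part survives in the sum of graphs for a two-loop Coulomb gauge Green function remains open.

## Appendix: The source term

### 1. Mellin transform

Let $0<\operatorname{Re}s<1$. The last equation in (19) is hypergeometric in $1-\mu^2$, and $g_s$ is its solution regular at $\mu=1$. Hence

$$
g_s(\mu)=g_s(1)\,{}_2F_1\big(\tfrac s2,\tfrac s2;s+\tfrac12;1-\mu^2\big),\qquad g_s(1)=\frac{\sqrt\pi\,\Gamma^2(s)}{2^s\,\Gamma(s+\frac12)} .
$$

Termwise integration and Gauss's summation give

$$
M(\sigma)\equiv\int_0^1\mu^{\sigma-1}(1-\mu^2)^{s-1/2}g_s\,d\mu=\frac{\pi\,\Gamma^2(s)\,\Gamma(\sigma)}{2^{s+\sigma}\,\Gamma^2(\frac{\sigma+s+1}2)},\qquad f_s(0)=\frac{\pi\,\Gamma^2(1-s)}{2\,\Gamma^2(\frac32-s)}. \tag{A1}
$$

We insert into (21) the Mellin–Barnes representation

$$
K(1-\kappa)=\frac1{2\pi}\int\frac{dt}{2\pi i}\,\Gamma^2(t)\,\Gamma^2(\tfrac12-t)\,\kappa^{-t},\qquad 0<\operatorname{Re}t<\tfrac12(1-\operatorname{Re}s),
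$$

writing $f_s(\mu)=f_s(0)-\int_0^{\mu^2}\kappa^{-s}K(1-\kappa)\,d\kappa$. All the integrals converge absolutely, and (A1) gives

$$
Z_s=\frac{\Gamma^2(s)}8\int\frac{dt}{2\pi i}\,\frac{4^t\,\Gamma^2(t)\,\Gamma(2-s-2t)}{(\frac12-t)^2},
$$

$$
Y_s=f_s(0)M(s)-\frac{\Gamma^2(s)}8\int\frac{dt}{2\pi i}\,\frac{4^t\,\Gamma^2(t)\,\Gamma(2-s-2t)}{(\frac12-t)^2(1-s-t)} .
$$

The first formula also holds for $Z_{s+1}$, on the same contour. In the combination (23) the double pole at $t=\frac12$ cancels, because

$$
\frac{s^2+(1-s)(1-s-2t)}2-\frac{(s-\frac12)^2(1-s-2t)}{1-s-t}=\frac{(1-s)(\frac12-t)^2}{1-s-t}.
$$

Consequently $\hat W=\hat W_1+\hat W_2$, with

$$
\hat W_1=\frac{\pi^3\cos^2\pi s}{2\cdot8^s\sin^3\pi s},\qquad \hat W_2=2^{-s-3}(1-s)\,\Gamma^2(s)\,\Gamma(1-s)\,N(s), \tag{A2}
$$

$$
N(s)=\int\frac{dt}{2\pi i}\,\frac{4^t\,\Gamma^2(t)\,\Gamma(1-s-2t)}{1-s-t}=4\Gamma(1-s)\int_0^1dr\,r^{1-2s}\int_0^\infty\frac{d\eta}{(1+r\cosh\eta)^{1-s}}. \tag{A3}
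$$

The second form of $N$ follows from Euler's integral for $\Gamma(1-s-2t)$, together with

$$
\frac1{1-s-t}=2\int_0^1r^{1-2s-2t}dr,\qquad \int\frac{dt}{2\pi i}\,4^t\,\Gamma^2(t)\,w^{-2t}=2K_0(w).
$$

By (A3), $\hat W_2$ equals $(1-s)/\sin^2\pi s$ times a function that is holomorphic for $\operatorname{Re}s<1$ and bounded on closed vertical strips. Its inverse transform $W_2(x)$ is therefore analytic for $|\arg x|<2\pi$.

### 2. Inversion

Differentiating $\int_0^\infty x^{s-1}dx/(1+x)=\pi/\sin\pi s$ twice in $s$ gives

$$
W_1=\frac{\ln^2(8x)-\pi^2}{4(1+8x)}. \tag{A4}
$$

So $W=W_1+W_2$ has a simple pole at $x=e^{i\pi}/8$, with residue $-\pi^2/16$, as used in section III.

To find $W_2$, take $-1<\operatorname{Re}s<0$ and put

$$
H(t)=4^t\,\Gamma^2(t)\,\Gamma(-s-2t),\qquad \Psi(t)=\frac{4t^2H(t)}{-s-t}.
$$

The function $\Psi$ is holomorphic for $-1<\operatorname{Re}t<-\frac12\operatorname{Re}s$, and

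$$
\Psi(t)-\Psi(t-1)=H(t)\Big[\frac{4s^2}{-s-t}+\frac{(1-s)(-s-2t)}{1-s-t}+6s\Big].
$$

Integrate along a vertical line with $0<\operatorname{Re}t<-\frac12\operatorname{Re}s$. The left side gives zero, and $\int H\,dt/2\pi i=2g_{-s}(1)$. Hence

$$
4s^2N(s+1)+(1-s)N(s)=-12s\,g_{-s}(1).
$$

In terms of $\hat W_2$ this is

$$
\hat W_2(s)+8\hat W_2(s+1)=\frac{3\pi^2}{2\sin^2\pi s}\int_0^1\frac{r^{-s-1}\,dr}{\sqrt{1-r}}. \tag{A5}
$$

In this strip, $\pi^2/\sin^2\pi s$ is the Mellin transform of $x\ln x/(x-1)$. Moving the contour for $W_2$ into the strip crosses only the double pole at $s=0$. Thus, for some constants $c_0$ and $c_1$,

$$
(1+8x)W_2=S(x)+c_1\ln x+c_0,\qquad S(x)=\frac{3x}2\int_0^1\frac{\ln(xr)\,dr}{(xr-1)\sqrt{1-r}}. \tag{A6}
$$

The substitution $\sqrt{1-r}=\cot\vartheta\tan\chi$, followed by the duplication formula for the sine, gives

$$
S=-3\tan\vartheta\int_0^\vartheta\ln\frac{\sin(\vartheta-\chi)\sin(\vartheta+\chi)}{\cos^2\chi}\,d\chi=3\tan\vartheta\,\mathrm{Cl}_2(2\vartheta).
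$$

Since $W_2$ is analytic at $x=e^{\pm i\pi}/8$, the right side of (A6) vanishes at both points. There $\vartheta=\pm\frac i2\ln2$ and $\tan\vartheta=\pm i/3$. Using $\mathrm{Li}_2(\frac12)=\frac{\pi^2}{12}-\frac12\ln^22$, we find

$$
S=\int_0^{\ln2}\Big[\ln\big(2\sinh\tfrac w2\big)\pm\frac{i\pi}2\Big]dw=-\frac{\ln^22}4-\frac{\pi^2}{12}\pm\frac{i\pi}2\ln2 .
$$

The two conditions fix

$$
c_1=-\frac{\ln2}2,\qquad c_0=\frac{\pi^2}{12}-\frac54\ln^22 .
$$

As a check, the residue at $s=0$ gives $c_1=-N(0)/8$, while (A3) gives $N(0)=4\ln2$ directly. Adding (A4) and (A6), we obtain

$$
(1+8x)W=3\tan\vartheta\,\mathrm{Cl}_2(2\vartheta)+\tfrac14\ln^2(4x)-\frac{\pi^2}6,
$$

which is (5).
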